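\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[Reciprocal algebras of toric arrangements]{Reciprocal algebras of toric arrangements and chromatic quasi-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

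\begin{abstract}
We attach to every toric arrangement a normal Cohen--Macaulay graded domain whose Hilbert series is given by the characteristic polynomial, and we make two uses of it. Firstly, we prove that the $h$-vector of the arrangement satisfies Stanley's inequalities, and also Castelnuovo's when the defining characters generate the lattice. Secondly, we show that every constituent of the chromatic quasi-polynomial of a list of nonzero integer vectors is the graded trace of a Hecke operator on this one algebra.
\end{abstract}

\maketitle

\section{Introduction}

A finite list $\A$ of nonzero vectors in $\Z^\ell$ defines a hyperplane arrangement, a toric arrangement, and an arrangement in $(\Z/q\Z)^\ell$ for each $q$. Counting the points off the last of these gives the \emph{chromatic} (or \emph{characteristic}) \emph{quasi-polynomial} of $\A$ (\cite{KTT08}, \cite{BM14}). Its first and last constituents are the characteristic polynomials of the hyperplane and toric arrangements (\cite{KTT08}, \cite{LTY21}). Tran and Yoshinaga \cite{TY19} described all the constituents in terms of the poset of layers of the toric arrangement.

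Much is known about which polynomials can occur as first constituents. Their coefficients are log-concave \cite{Huh12}. They give the Hilbert series of the \emph{Orlik--Terao algebra}, generated by the reciprocals of the linear forms (\cite{OT94}, \cite{Te02}), and this algebra is a Cohen--Macaulay domain \cite{PS06}. Less is known about the last constituent, although it determines the Betti numbers of the toric complement (\cite{Lo93}, \cite{DP05}). D'Adderio and Moci \cite{DM13} showed that its coefficients need not be unimodal. They also proved that the arithmetic Tutte polynomial has nonnegative coefficients, so that the \emph{$h$-vector} \eqref{eq:h} is nonnegative; see \cite{WYZ} for bounds of this kind. The face rings attached to toric arrangements (\cite{Ma18}, \cite{DD21}) are in general not domains.

Our first result is a toric counterpart of the theorems of Terao and Proudfoot--Speyer. For any toric arrangement of rank $r$, central or not, we construct a normal Cohen--Macaulay graded domain $R$ with Hilbert series $h(t)/(1-t)^{r+1}$ (Theorems \ref{thm:Hilbert} and \ref{thm:CM}). The reciprocals of the defining binomials do not suffice for this: the numerators have to range over the lattice points of zonotopes. Writing $s=\deg h$, we deduce that
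\[
h_0+\cdots+h_i\le h_s+\cdots+h_{s-i}\qquad(0\le i\le s),
\]
and, if the defining characters generate the lattice, that
\[
h_1+\cdots+h_i\le h_{j+1}+\cdots+h_{j+i}\qquad(i+j<s)
\]
(Theorem \ref{thm:ineq}). Lower bounds for all the Betti numbers of the complement follow (Corollary \ref{cor:Betti}). The passage from a Cohen--Macaulay domain to such inequalities goes back to Stanley \cite{St91} and to Castelnuovo theory \cite{Ha82}. It has been used for broken circuit complexes in \cite{JL18} and for lattice polytopes in \cite{St91}, \cite{HKN22}. What is new here is the domain.

Our second result is that $R$ records the whole quasi-polynomial. When the arrangement comes from a list $\A$, averaging over the fibers of $x\mapsto x^{k+1}$ preserves $R$, and the graded trace of this operator gives the $k$-constituent (Theorem \ref{thm:trace}).

These results fall short of a characterization of the possible Betti numbers. Moreover, the inequalities concern the last constituent, and we do not prove them for the intermediate ones.

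Section \ref{sec:prelim} fixes the notation and states the results that we quote. In Section \ref{sec:algebra}, we define $R$ and establish its properties by deletion and restriction. Section \ref{sec:const} contains the inequalities and the trace formula, with examples.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Gamma$ is a free abelian group of rank $\ell$ and $T=\Hom(\Gamma,\C^\times)$. The character of $T$ given by $\lambda\in\Gamma$ is written $x^\lambda$. For a Laurent polynomial $p\in\C[\Gamma]$, we denote by $N(p)\subseteq\Gamma\otimes\R$ its Newton polytope. Recall that $N(pp')=N(p)+N(p')$.

\subsection{Toric arrangements}
A \emph{hypertorus} is a subset $\{x^\alpha=c\}$ of $T$, where $\alpha\in\Gamma$ is primitive and $c\in\C^\times$. It is connected. A \emph{toric arrangement} is a finite set $\cH=\{H_1,\dots,H_n\}$ of distinct hypertori $H_i=\{x^{\alpha_i}=c_i\}$. Its \emph{rank} $r$ is the rank of $\langle\alpha_1,\dots,\alpha_n\rangle$, and its complement is denoted by $M$. We call $\cH$ \emph{spanning} if the $\alpha_i$ generate $\Gamma$.

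The \emph{layers} of $\cH$ are the connected components of the intersections of the $H_i$, including $T$ itself. They form a poset $L$ under reverse inclusion, with M\"obius function $\mu$. The interval $[T,C]$ is the lattice of flats of $\{\alpha_i\mid C\subseteq H_i\}$, so $\mu(T,C)$ is nonzero of sign $(-1)^{\codim C}$. We write the characteristic polynomial as
\[
\chi_\cH(t):=\sum_{C\in L}\mu(T,C)\,t^{\dim C}=\sum_{j=0}^r(-1)^jb_j\,t^{\ell-j},
\]
and define the \emph{$h$-polynomial} by
\begin{equation}\label{eq:h}
h(t)=\sum_i h_it^i:=\sum_{j=0}^r b_j\,t^j(1-t)^{r-j}.
\end{equation}
Thus $h_0=1$, $h_1=n-r$ and $h(1)=b_r$. By \cite{Lo93} and \cite{DP05}, the Poincar\'e polynomial of $M$ is
\begin{equation}\label{eq:Poin}
\sum_j b_j\,t^j(1+t)^{\ell-j}=(1+t)^{\ell-r}\sum_i h_i\,t^i(1+2t)^{r-i}.
\end{equation}

Fix $H=H_n$. The choice of a base point identifies $H$ with the torus whose character group is $\Gamma'':=\Gamma/\Z\alpha_n$. The \emph{deletion} is $\cH':=\cH\smallsetminus\{H\}$. The \emph{restriction} $\cH''$ is the toric arrangement in $H$ formed by the connected components of the sets $H\cap H_i$ with $i<n$. Its layers are the layers of $\cH$ contained in $H$. Objects attached to $\cH'$ and $\cH''$ carry one and two primes respectively.

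By M\"obius inversion, the Hodge--Deligne polynomial of $M$ is $\chi_\cH(uv-1)$. Since $M'=M\sqcup M''$, we have
\begin{equation}\label{eq:DR}
b_j=b'_j+b''_{j-1}.
\end{equation}

\subsection{Chromatic quasi-polynomials}
Let $\A$ be a finite list of nonzero elements of $\Gamma$. The number of homomorphisms $\Gamma\to\Z/q\Z$ that kill no element of $\A$ is a quasi-polynomial in $q$ \cite{KTT08}. One period is $\rho_\A$, the least common multiple of the exponents of the torsion subgroups of $\Gamma/\langle\mathcal S\rangle$ for $\mathcal S\subseteq\A$. For $1\le k\le\rho_\A$, the polynomial $f^k_\A$ that gives this number when $q\equiv k\bmod\rho_\A$ is the \emph{$k$-constituent}.

Let $\cH(\A)$ be the set of connected components of the subgroups $\{x^\alpha=1\}$, $\alpha\in\A$. It is a toric arrangement, and it is spanning whenever $\A$ generates $\Gamma$. For $C\subseteq T$, put $C^k:=\{x^k\mid x\in C\}$.

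\begin{theorem}[{\cite[\S4.2]{TY19}}]\label{thm:TY}
Let $L$ be the poset of layers of $\cH(\A)$. For $1\le k\le\rho_\A$,
\[
f^k_\A(t)=\sum_{C\in L,\ 1\in C^k}\mu(T,C)\,t^{\dim C}.
\]
In particular, $f^{\rho_\A}_\A=\chi_{\cH(\A)}$.
\end{theorem}

\subsection{Graded algebras and linear sections}
We will use three classical results.

\begin{theorem}[\cite{St91}]\label{thm:Stanley}
Let $B=\bigoplus_{m\ge0}B_m$ be a Cohen--Macaulay domain of dimension $d$ with $B_0=\C$, which is a finite module over the subalgebra generated by $B_1$. Write its Hilbert series as $(h_0+\cdots+h_st^s)/(1-t)^d$ with $h_s\ne0$. Then $h_0+\cdots+h_i\le h_s+\cdots+h_{s-i}$ for $0\le i\le s$.
\end{theorem}

\begin{theorem}[{\cite{Ha82}, \cite[III.1]{ACGH}}]\label{thm:Harris}
Let $X\subseteq\mathbb P^n$ be an irreducible complex variety of dimension $r\ge1$. The monodromy group acting on the intersection of $X$ with a general linear space of codimension $r$ is the full symmetric group.
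\end{theorem}

This is usually stated for curves, to which the general case reduces by Bertini's theorem.

\begin{theorem}[\cite{Te02}, \cite{PS06}]\label{thm:Terao}
Consider a central hyperplane arrangement of rank $j\ge1$ defined by linear forms $\alpha_i$, and let $\mu_0$ be the M\"obius number of its lattice of flats. Let $m\ge1$. The fractions $\prod_i\alpha_i^{-a_i}$, where $a_i\ge0$, $\sum a_i=m$ and $\{\alpha_i\mid a_i>0\}$ is a maximal independent set, span a space of dimension $|\mu_0|\binom{m-1}{j-1}$.
\end{theorem}

\section{The algebra}\label{sec:algebra}

Let $\cH$ be a toric arrangement, and put $f_i:=1-c_i^{-1}x^{\alpha_i}$. For $a\in\Z_{\ge0}^n$, write $|a|:=\sum a_i$ and $f^a:=\prod f_i^{a_i}$. Then $N(f^a)$ is the zonotope $\sum_i a_i[0,\alpha_i]$.

\begin{definition}\quad
\begin{enumerate}[(1)]
\item For $m\ge0$, let $F_m\subseteq\cO(M)$ be the linear span of the functions
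\[
\frac{x^\lambda}{f^a}\qquad\text{with } |a|\le m \text{ and } \lambda\in N(f^a)\cap\Gamma .
\]
\item The \emph{reciprocal algebra} of $\cH$ is $R:=\bigoplus_{m\ge0}F_mz^m\subseteq\cO(M)[z]$.
\end{enumerate}
\end{definition}

We have $F_0=\C$ and $F_mF_{m'}\subseteq F_{m+m'}$, so $R$ is a graded domain. Replacing $(\alpha_i,c_i)$ by $(-\alpha_i,c_i^{-1})$ multiplies $f_i$ by a monomial and does not change $F_m$. Fractions of this shape appear in the partial fraction expansions of Szenes \cite{Sz03} and De Concini--Procesi \cite{DP05}.

We first describe $F_m$ by valuations. For a layer $C$, let $\ord_C$ be the order of vanishing along $C$. For $u\in\Hom(\Gamma,\Z)$, let $v_u$ be the valuation of $\C(T)$ with $v_u(p)=\min_{N(p)}u$ for $p\in\C[\Gamma]$. We call $g\in\C(T)$ \emph{bounded at infinity} if $v_u(g)\ge0$ for all $u$. For any expression $g=p/d$ with $p,d\in\C[\Gamma]$, this is equivalent to $N(p)\subseteq N(d)$. Set
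\[
V_m:=\{g\in\cO(M)\mid g \text{ is bounded at infinity, and } \ord_Cg\ge-m \text{ for all } C\in L\}.
\]
Since $\ord_Cf_i\le1$, we have $F_m\subseteq V_m$.

Assume that $n\ge1$, and put $H=H_n$. For $e\ge0$, set
\[
V_m^e:=\{g\in V_m\mid\ord_Hg\ge-e\},\qquad \rho_e(g):=(f_n^eg)|_H\quad(g\in V_m^e).
\]

\begin{lemma}\label{lem:key}\quad
\begin{enumerate}[(1)]
\item If $0\le e\le m$, then $\rho_e(V_m^e)\subseteq V''_{m-e}$.
\item If $1\le e\le m$, then $\rho_e(F_m\cap V_m^e)\supseteq F''_{m-e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi:\Gamma\otimes\R\to\Gamma''\otimes\R$ be the projection, and let $i<n$. If $\pi(\alpha_i)=0$, then $H_i$ is disjoint from $H$, and $f_i|_H$ is a nonzero constant. Otherwise $f_i|_H=1-cx^{\pi(\alpha_i)}$ with $c\ne0$, and its zero scheme is smooth. Hence any product $d$ of $f_1,\dots,f_{n-1}$ (with repetitions) satisfies
\begin{equation}\label{eq:restrict}
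N(d|_H)=\pi N(d),\qquad \ord_C(d|_H)=\ord_Cd\quad\text{for all layers } C\subseteq H.
\end{equation}

(1) Write $g=p/(df_n^e)$ with $d$ as above and $p\in\C[\Gamma]$. Then $\rho_e(g)=p|_H/d|_H$ is regular on $M''$. It is bounded at infinity because
\[
N(p|_H)\subseteq\pi N(p)\subseteq\pi N(df_n^e)=N(d|_H).
\]
For a layer $C\subseteq H$ we have $\ord_C(p|_H)\ge\ord_Cp$, so \eqref{eq:restrict} gives
\[
\ord_C\rho_e(g)\ge\ord_Cp-\ord_Cd=\ord_Cg+e\ge-(m-e).
\]

(2) Let $g''$ be one of the fractions spanning $F''_{m-e}$. Each binomial in its denominator divides some $f_i|_H$ in $\C[\Gamma'']$. We may therefore write $g''=p''/d|_H$, where $d$ is a product of at most $m-e$ of the $f_i$ with $i<n$. As $g''$ is bounded at infinity, $N(p'')\subseteq\pi N(d)$.

Let $\nu\in\Gamma''\cap\pi N(d)$, and choose $w\in N(d)$ with $\pi(w)=\nu$. The points of $\Gamma$ on the line $\pi^{-1}(\nu)$ form a coset of $\Z\alpha_n$. So one of them lies on the segment $w+[0,\alpha_n]$, which is contained in $N(df_n^e)$ because $e\ge1$. Lifting the monomials of $p''$ in this way, we find $p\in\C[\Gamma]$ with $p|_H=p''$ and $N(p)\subseteq N(df_n^e)$. Then $g=p/(df_n^e)$ lies in $F_m\cap V_m^e$, and $\rho_e(g)=g''$.
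\end{proof}

\begin{theorem}\label{thm:Hilbert}
For all $m\ge0$, we have $F_m=V_m$ and $\dim F_m=\sum_jb_j\binom mj$. Consequently,
\[
\sum_{m\ge0}(\dim R_m)\,t^m=\frac{h(t)}{(1-t)^{r+1}}.
\]
Moreover, if $n\ge1$, then $V^0_m=F'_m$, and $\rho_e$ induces an isomorphism $V_m^e/V_m^{e-1}\simeq F''_{m-e}$ for $1\le e\le m$.
\end{theorem}

\begin{proof}
We use induction on $(\ell,n)$ in lexicographic order. If $n=0$, then $V_m=F_m=\C$, since a Laurent polynomial that is bounded at infinity is constant.

Let $n\ge1$. An element of $V_m^0$ is regular on $M'$, and every layer of $\cH'$ is a layer of $\cH$. Thus $V_m^0\subseteq V'_m=F'_m\subseteq F_m\cap V_m^0$, and all of these spaces are equal.

For $1\le e\le m$, the kernel of $\rho_e$ is $V_m^{e-1}$. By Lemma \ref{lem:key} and the equality $V''_{m-e}=F''_{m-e}$, the spaces $V_m^e$ and $F_m\cap V_m^e$ have the same image $F''_{m-e}$. This gives the stated isomorphism, and shows by induction on $e$ that $V_m^e\subseteq F_m$. Since $H$ is a layer, $V_m=V_m^m$. Hence $V_m=F_m$, and by \eqref{eq:DR},
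\[
\dim F_m=\sum_jb'_j\binom mj+\sum_{j\ge1}b''_{j-1}\sum_{e=1}^m\binom{m-e}{j-1}=\sum_jb_j\binom mj .
\]
The formula for the Hilbert series now follows from \eqref{eq:h}.
\end{proof}

Let $S:=\C[z,y_1,\dots,y_n]$ be a polynomial ring with the standard grading. We make $R$ an $S$-algebra by $y_i\mapsto z/f_i$. Note that
\begin{equation}\label{eq:shift}
c_i(y_i-z)\longmapsto z\,x^{\alpha_i}/f_i .
\end{equation}

\begin{corollary}\label{cor:normal}
The ring $R$ is a finite $S$-module and a normal domain of dimension $r+1$.
\end{corollary}

\begin{proof}
If $a_i\ge2$ and $\lambda\in N(f^a)$, then $\lambda$ or $\lambda-\alpha_i$ lies in $N(f^a/f_i)$. By \eqref{eq:shift}, the finitely many elements $z^{|a|}x^\lambda/f^a$ with $a\in\{0,1\}^n$ therefore generate $R$ over $S$. The dimension is $r+1$ because $h(1)=b_r>0$.

Extend the valuations to $\C(T)[z]$ by
\[
\textstyle v_u\big(\sum g_mz^m\big)=\min_m v_u(g_m),\qquad \ord_C\big(\sum g_mz^m\big)=\min_m(\ord_Cg_m+m).
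\]
By Theorem \ref{thm:Hilbert}, $R$ consists of the elements of the normal domain $\cO(M)[z]$ on which all these valuations are nonnegative. So $R$ is normal.
\end{proof}

The proof below degenerates $R$ along one hypertorus. This parallels the treatment of the Orlik--Terao algebra in \cite{PS06}, except that the map from the deletion to the restriction is here finite but need not be surjective.

\begin{theorem}\label{thm:CM}
The reciprocal algebra of any toric arrangement is Cohen--Macaulay.
\end{theorem}

\begin{proof}
It suffices to show that $R$ is a Cohen--Macaulay $S$-module. We again use induction on $(\ell,n)$.

\smallskip
\emph{Step 1: the case $n=r$.} The $\alpha_i$ are linearly independent, so $S\to R$ is injective. For each lattice point $\lambda=\sum t_i\alpha_i$ with $0\le t_i<1$, put
\[
e_\lambda:=x^\lambda\prod_{t_i\ne0}\frac z{f_i}\in R.
\]
If $0\le t\le a_i$ and $t\notin\Z$, then $\lfloor t\rfloor\le a_i-1$. So splitting off integer parts and using \eqref{eq:shift} shows that the $e_\lambda$ generate $R$ over $S$. They are linearly independent over $S$, because the $\lambda$ are distinct modulo $\langle\alpha_1,\dots,\alpha_n\rangle$. Hence $R$ is a free $S$-module.

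\smallskip
From now on $n>r$. Number the hypertori so that $\cH'$ has rank $r$. The restriction $\cH''$ has rank $r-1$. By induction, $R'$ and $R''$ are Cohen--Macaulay of dimensions $r+1$ and $r$. By Lemma \ref{lem:key}(1) and Theorem \ref{thm:Hilbert}, restriction to $H$ defines a graded ring homomorphism $\rho_0:R'\to R''$. It makes $R''$ an algebra over $S'=\C[z,y_1,\dots,y_{n-1}]$.

\smallskip
\emph{Step 2: $R''$ is a finite $S'$-module.} Let $I\subseteq R''$ be the ideal generated by the images of the variables of $S'$. By Corollary \ref{cor:normal} and the graded Nakayama lemma, it is enough to show that the element $y_K\in R''_1$ attached to each $K\in\cH''$ is nilpotent modulo $I$. Changing the sign of the character of $K$ replaces $y_K$ by $z-y_K$, so this sign does not matter.

Suppose that $K$ is a component of $H\cap H_i$. Write $f_i|_H=1-cw^N$, where $w$ is a primitive character of $H$ and $N\ge1$. For $\gamma^N=c$, put $y_\gamma:=z/(1-\gamma w)$. We may assume that $y_K$ is one of the $y_\gamma$. Partial fractions give
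\[
\sum_\gamma y_\gamma=N\rho_0(y_i),\qquad y_\gamma y_\delta=z\,\frac{\gamma y_\gamma-\delta y_\delta}{\gamma-\delta}\quad(\gamma\ne\delta).
\]
All these elements lie in $I$. Multiplying the first by $y_\gamma$, we get $y_\gamma^2\in I$.

\smallskip
\emph{Step 3: the degeneration.} Put $R^e:=\bigoplus_mV_m^ez^m$ for $e\ge0$, and $R^{-1}:=0$. These are $S'$-submodules exhausting $R$, and $y_nR^e\subseteq R^{e+1}$. Thus $\overline R:=\bigoplus_{e\ge0}R^e/R^{e-1}$ is a module over $S=S'[y_n]$, with $y_n$ raising $e$ by one.

By Theorem \ref{thm:Hilbert}, $R^0=R'$, and for $e\ge1$ the map $gz^m\mapsto\rho_e(g)z^{m-e}$ is an $S'$-linear isomorphism $R^e/R^{e-1}\simeq R''(-e)$. Since $\rho_{e+1}(g/f_n)=\rho_e(g)$, we obtain an exact sequence of graded $S$-modules
\[
0\longrightarrow y_nR''[y_n]\longrightarrow\overline R\longrightarrow R'\longrightarrow0,
\]
in which $y_n$ acts on $R'$ by zero. By Step 2, the outer terms are finite $S$-modules. Both are Cohen--Macaulay of dimension $r+1$, and hence so is $\overline R$.

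Finally, consider the Rees module $\widetilde R:=\bigoplus_{e\ge0}R^e\tau^e$ over the polynomial ring $S'[y_n\tau,\tau]$, graded by $m+e$. Both $\tau$ and $\tau-1$ are nonzerodivisors on it, and
\[
\widetilde R/\tau\widetilde R\simeq\overline R,\qquad\widetilde R/(\tau-1)\widetilde R\simeq R.
\]
The first isomorphism shows that $\widetilde R$ is finite and Cohen--Macaulay at the homogeneous maximal ideal, and hence at every prime. The second then shows that $R$ is Cohen--Macaulay.
\end{proof}

\section{The constituents}\label{sec:const}

\subsection{Via Hilbert functions}
The next theorem holds for all toric arrangements. By Theorem \ref{thm:TY}, it applies in particular to the last constituent of a chromatic quasi-polynomial. In that case $h(t)=t^r\,T^{\mathrm{arith}}_\A(1/t,0)$, where $T^{\mathrm{arith}}_\A$ is the arithmetic Tutte polynomial \cite{Mo12}.

\begin{theorem}\label{thm:ineq}
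Let $\cH$ be a toric arrangement, and let $s=\deg h$.
\begin{enumerate}[(1)]
\item For $0\le i\le s$,
\[
h_0+\cdots+h_i\le h_s+\cdots+h_{s-i}.
\]
\item If $\cH$ is spanning, then for $i\ge1$ and $j\ge0$ with $i+j<s$,
\[
h_1+\cdots+h_i\le h_{j+1}+\cdots+h_{j+i}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorems \ref{thm:Hilbert} and \ref{thm:CM} and Corollary \ref{cor:normal}, we can apply Theorem \ref{thm:Stanley} to $R$.

(2) We follow Castelnuovo's argument. We may assume that $r=\ell\ge1$. Let $X\subseteq\mathbb P^n$ be the closure of the image of the map $(1/f_1,\dots,1/f_n):M\to\C^n$. The support of the $S$-module $R$ is the cone over $X$.

Put $F:=\bigcup_mF_m=R/(z-1)R$. Then $\C[1/f_1,\dots,1/f_n]\subseteq F\subseteq\cO(M)$. Since the $\alpha_i$ generate $\Gamma$, these three rings become equal once all $1/f_i$ and $1/f_i-1$ are inverted. Thus $M$ is identified with a dense open subset of $X$, over which the finite map $\operatorname{Spec}F\to X\cap\C^n$ is an isomorphism.

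Choose general linear forms $\theta=(\theta_1,\dots,\theta_r)$ in $S$. They cut $X$ in a reduced finite set $\Xi$ contained in $M$. In particular, $(\theta,z)$ is a system of parameters of $R$, and so a regular sequence by Theorem \ref{thm:CM}. It follows that $(R/\theta R)_m$ has dimension
\[
\eta(m):=h_0+\cdots+h_m,
\]
and that it embeds in $R/(\theta,z-1)R=\C^\Xi$. In other words, the evaluation map $F_m\to\C^\Xi$ has rank $\eta(m)$. Hence $\#\Xi=h(1)$, and $\eta(m)<\#\Xi$ for $m<s$.

Fix $m\le s$ and $d\le\#\Xi$. As $\theta$ ranges over a small enough dense open set, the pairs consisting of $\theta$ and an ordered $d$-tuple of distinct points of $\Xi$ form an irreducible variety, by Theorem \ref{thm:Harris}. So for general $\theta$, evaluation of $F_m$ has the same rank on all $d$-subsets of $\Xi$. Therefore any $\eta(m)$ points of $\Xi$ impose independent conditions on $F_m$.

Now let $\Xi_0\subseteq\Xi$ have $\min\{\#\Xi,\ \eta(i)+\eta(j)-1\}$ elements, and let $P\in\Xi_0$. Split $\Xi_0\smallsetminus\{P\}$ into two sets of sizes at most $\eta(i)-1$ and $\eta(j)-1$. Some element of $F_i$ vanishes on the first set but not at $P$, and some element of $F_j$ vanishes on the second set but not at $P$. Their product lies in $F_{i+j}$, and $P$ is the only point of $\Xi_0$ at which it is nonzero. Hence $\eta(i+j)\ge\#\Xi_0$. Since $\eta(i+j)<\#\Xi$, we conclude that
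\[
\eta(i+j)-\eta(j)\ge\eta(i)-1,
\]
which is the required inequality.
\end{proof}

\begin{corollary}\label{cor:Betti}
Let $\cH$ be a spanning arrangement of $n$ hypertori in an $r$-dimensional torus, with $s=\deg h\ge1$. Then $h_i\ge n-r$ for $1\le i<s$. The Poincar\'e polynomial of $M$ is coefficientwise at least
\[
(1+2t)^r+(n-r)\sum_{i=1}^{s-1}t^i(1+2t)^{r-i}+t^s(1+2t)^{r-s},
\]
and the absolute value of the Euler characteristic of $M$ is at least $(s-1)(n-r)+2$.
\end{corollary}

\begin{proof}
The first claim is the case $i=1$ of Theorem \ref{thm:ineq}(2), and $h_s\ge1$ by Theorem \ref{thm:ineq}(1). Now use \eqref{eq:Poin}, whose value at $t=-1$ is $(-1)^rh(1)$.
\end{proof}

\begin{remark}
By \eqref{eq:h}, $r-s$ is the multiplicity of $1$ as a root of $\chi_\cH$. So $s=r$ unless $\chi_\cH(1)=0$. The first claim of Corollary \ref{cor:Betti} is a toric analogue of Brylawski's bound for broken circuit complexes \cite{Br82}.
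\end{remark}

\begin{example}
Take the hypertori $x_1=1,\dots,x_r=1$ and $x_1\cdots x_r=-1$ in $(\C^\times)^r$. Then $b_j=\binom{r+1}j$ for $j\le r$, and $h(t)=1+t+\cdots+t^r$. All the inequalities of Theorem \ref{thm:ineq} and Corollary \ref{cor:Betti} are equalities.
\end{example}

\begin{example}
The list $e_1,\dots,e_{j-1},\ e_1+\cdots+e_{j-1}+Ne_j$ in $\Z^j$, of the kind used in \cite{DM13}, has $h(t)=1+(N-1)t^j$. The $h$-polynomial is multiplicative under products of arrangements, so both
\[
(1+2t^2)(1+t^5)\qquad\text{and}\qquad(1+t)(1+t^3)
\]
occur. In the first, $h_2>h_{s-2}$. Thus Theorem \ref{thm:ineq}(1) does not hold term by term, although it does for complex hyperplane arrangements \cite{JL18}. In the second, $h_1>h_2$ and $s=4$. Thus the spanning hypothesis in Theorem \ref{thm:ineq}(2) cannot be dropped.
\end{example}

\subsection{Via Hecke operators}
In the rest of the paper, $\cH=\cH(\A)$ for a list $\A$ of nonzero elements of $\Gamma$.

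\begin{definition}
For $q\ge1$, the \emph{Hecke operator} $U_q$ on $\C(T)$ is given by
\[
(U_qg)(x):=q^{-\ell}\sum_{w\in T,\ w^q=x}g(w).
\]
\end{definition}

In one variable these operators are studied in \cite{GR05}, and their counterparts on the cohomology of arrangement complements appear in \cite{BCG}. We have $U_q(x^{q\lambda}g)=x^\lambda U_qg$, and $U_qx^\lambda=0$ for $\lambda\notin q\Gamma$.

\begin{lemma}
$U_qF_m\subseteq F_m$ for all $m$.
\end{lemma}

\begin{proof}
Each $f_i$ divides $1-x^\beta$ for some $\beta\in\A$. So a spanning fraction $g$ of $F_m$ can be written as $p/\prod_\nu(1-x^{q\beta_\nu})$, with at most $m$ factors and $\beta_\nu\in\A$. Let $Z=\sum_\nu[0,\beta_\nu]$. Since $g$ is bounded at infinity, $N(p)\subseteq qZ$. Hence
\[
U_qg=\frac{U_qp}{\prod_\nu(1-x^{\beta_\nu})},\qquad N(U_qp)\subseteq Z.
\]
Each $1-x^{\beta_\nu}$ is a unit on $M$ and vanishes to order at most one along any layer. Thus $U_qg\in V_m$, and $V_m=F_m$ by Theorem \ref{thm:Hilbert}.
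\end{proof}

So $U_q$ acts linearly on each $R_m=F_mz^m$. To compute its trace, we describe $F_m/F_{m-1}$ for $m\ge1$. Regard the $\alpha_i$ as linear forms on the Lie algebra $\mathfrak t$ of $T$. For $g\in F_m$, define a map $\sigma g:T\to\C(\mathfrak t)$ by
\[
(\sigma g)(x)(\xi):=\lim_{\varepsilon\to0}\,(-\varepsilon)^m\,g\big(x\exp(\varepsilon\xi)\big)\qquad(\xi\in\mathfrak t\text{ general}).
\]
Then $\sigma$ kills $F_{m-1}$. If $|a|=m$ and $p\in\C[\Gamma]$, then
\begin{equation}\label{eq:symbol}
\sigma(p/f^a)(x)=
\begin{cases}
p(x)\prod_i\alpha_i^{-a_i}&\text{if } x\in H_i \text{ whenever } a_i>0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For a layer $C\ne T$, let $\mathbf 1_C$ be its indicator function. Let $Q_m(C)\subseteq\C(\mathfrak t)$ be the space in Theorem \ref{thm:Terao} for the forms $\{\alpha_i\mid C\subseteq H_i\}$.

\begin{lemma}\label{lem:symbol}
For $m\ge1$, the map $\sigma$ induces an isomorphism
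\[
F_m/F_{m-1}\simeq\bigoplus_{C\in L\smallsetminus\{T\}}\mathbf 1_C\cdot Q_m(C).
\]
\end{lemma}

\begin{proof}
The sum is direct, since the indicator functions of distinct irreducible subvarieties are linearly independent. By Theorem \ref{thm:Terao} its dimension is $\sum_{j\ge1}b_j\binom{m-1}{j-1}$, which equals $\dim F_m/F_{m-1}$ by Theorem \ref{thm:Hilbert}. So it suffices to show that $\sigma(F_m)$ contains each summand.

Let $\prod\alpha_i^{-a_i}$ be one of the fractions spanning $Q_m(C)$, and put $J=\{i\mid a_i>0\}$. Then $C$ is a component of $\bigcap_{i\in J}H_i$. Let $\Gamma_J$ be the saturation of $\langle\alpha_i\mid i\in J\rangle$ in $\Gamma$. The ring of locally constant functions on $\bigcap_{i\in J}H_i$ is $\C[\Gamma_J]/(f_i\mid i\in J)$. It is spanned by the $x^\lambda$ with $\lambda$ in the half-open parallelepiped on $(\alpha_i)_{i\in J}$, and these $\lambda$ lie in $N(f^a)$. Some linear combination $p$ of them is $1$ on $C$ and $0$ on the other components. By \eqref{eq:symbol}, $\sigma(p/f^a)=\mathbf 1_C\prod\alpha_i^{-a_i}$.
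\end{proof}

\begin{theorem}\label{thm:trace}
Let $1\le k\le\rho_\A$ and $q=k+1$. Then
\[
\sum_{m\ge0}\tr(U_q\mid R_m)\,t^m=\frac1{1-t}\left(\frac t{qt-1}\right)^{\ell}f^k_\A\!\left(q-\frac1t\right).
\]
\end{theorem}

\begin{proof}
Let $m\ge1$ and $g\in F_m$. The $q$-th roots of $x\exp(\varepsilon\xi)$ are the points $w\exp(\varepsilon\xi/q)$ with $w^q=x$. Hence
\[
\sigma(U_qg)(x)=q^{m-\ell}\sum_{w^q=x}(\sigma g)(w).
\]
Let $C$ be a layer of codimension $j\ge1$. It is a component of the subgroup cut out by those $\beta\in\A$ with $x^\beta=1$ on $C$. Then $C^q$ is a component of the same subgroup. So $C^q$ is a layer of codimension $j$, and $Q_m(C)\subseteq Q_m(C^q)$. The $q$-th power map $C\to C^q$ has fibers of size $q^{\ell-j}$. Under Lemma \ref{lem:symbol}, $U_q$ therefore acts by
\[
\mathbf 1_C\,\varphi\longmapsto q^{m-j}\,\mathbf 1_{C^q}\,\varphi\qquad(\varphi\in Q_m(C)).
\]

Only the layers with $C^q=C$ contribute to the trace. Since $C$ is a coset of a subtorus, these are the layers with $1\in C^k$. Write $f^k_\A(t)=\sum_j(-1)^jb_j(k)t^{\ell-j}$. Theorems \ref{thm:TY} and \ref{thm:Terao} give
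\[
\tr(U_q\mid F_m/F_{m-1})=\sum_{j\ge1}b_j(k)\binom{m-1}{j-1}q^{m-j}.
\]
As $U_q$ is the identity on $F_0$, summing over $m$ yields
\[
(1-t)\sum_{m\ge0}\tr(U_q\mid R_m)\,t^m=\sum_{j\ge0}b_j(k)\left(\frac t{1-qt}\right)^j .
\]
The right-hand side equals $(t/(qt-1))^\ell f^k_\A(q-1/t)$.
\end{proof}

\begin{example}
Let $\A=\{(-1,1),(0,2),(0,4)\}\subseteq\Z^2$, the list considered in \cite{TY19}. Its constituents are $f^k_\A(t)=(t-1)(t-\gcd(k,4))$. The arrangement $\cH(\A)$ has five hypertori, and $h(t)=1+3t$. A basis of $F_1$ is
\[
1,\qquad\frac1{1-x_1^{-1}x_2},\qquad\frac1{1-\zeta x_2}\quad(\zeta^4=1).
\]
The operator $U_{k+1}$ fixes the first two elements and replaces $\zeta$ by $\zeta^{k+1}$ in the others. Its trace on $R_1$ is thus $2+\gcd(k,4)=1+b_1(k)$, in agreement with Theorem \ref{thm:trace}.
\end{example}

\end{document}
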